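\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\M}{\mathbb M}
\newcommand{\Ms}{\mathbb M_{\rm sym}}
\newcommand{\Md}{\mathbb M_{\rm dev}}
\newcommand{\C}{\mathbb C}
\newcommand{\Hh}{\mathbb H}
\newcommand{\K}{\mathbb K}
\newcommand{\ep}{\varepsilon}
\newcommand{\SO}{{\rm SO}(d)}
\newcommand{\SL}{{\rm SL}(d)}
\newcommand{\GL}{{\rm GL}_+(d)}
\newcommand{\Wel}{W_{\rm el}}
\newcommand{\Wh}{W_{\rm h}}
\newcommand{\GN}{\Gamma_{\rm N}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\cW}{\mathcal W}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\id}{{\rm id}}
\newcommand{\sy}{{\rm sym}}
\newcommand{\dist}{{\rm dist}}
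\newcommand{\Diss}{{\rm Diss}}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\wsto}{\stackrel{*}{\rightharpoonup}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[Perfect plasticity as a limit of finite plasticity]
{Perfect plasticity as a limit of finite plasticity:\\ the sharp range of hardening}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive quasistatic Prandtl--Reuss plasticity from multiplicative finite-strain elastoplasticity in every dimension $d\ge2$. If $\ep$ is the size of the strains and $\eta_\ep\to0$ is the hardening modulus, the linearization is valid for all safe loadings if and only if $\eta_\ep/\ep\to\infty$. No pointwise bound on the plastic strain is imposed. When hardening persists in the limit, the same argument turns the weak convergence proved by Mielke and Stefanelli into strong convergence, uniform in time.
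\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the small-strain limit of quasistatic finite plasticity when hardening is allowed to disappear together with the strain. Our aim is to obtain linearized perfect plasticity in this limit and to decide how much hardening the derivation requires.

For elastic bodies, linearization by $\Gamma$-convergence is due to {\sc Dal Maso, Negri, \& Percivale} \cite{DNP}, and strong convergence under weak growth conditions to {\sc Agostiniani, Dal Maso, \& DeSimone} \cite{ADD}. For elastoplastic evolutions the basic result is that of {\sc Mielke \& Stefanelli} \cite{MS}. They keep the hardening modulus fixed, confine the plastic strain to a compact subset of $\SL$, and prove weak convergence in $H^1\times L^2$ at each time. Their analysis has been carried over to plates by {\sc Davoli} \cite{Dav}, who also treats moving boundary data and obtains strong convergence of the plastic strain. Regularized models have been linearized by {\sc Grandi \& Stefanelli} \cite{GS} and {\sc Scala \& Stefanelli} \cite{SS}. None of these limits is perfectly plastic. A perfectly plastic limit was obtained by {\sc Giacomini \& Musesti} \cite{GM} in one space dimension, where there are no rotations. We know of no such result for $d\ge2$.

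To describe the problem, let $y=\id+\ep u$ be the deformation and $P=I+\ep z\in\SL$ the plastic strain. The rescaled stored energy and dissipation are
$$\frac1{\ep^2}\int_\Omega\Wel(\nabla yP^{-1})\,dx+\frac{\eta_\ep}{\ep^2}\int_\Omega\Wh(P)\,dx,
\qquad \frac1\ep\int_\Omega D(P,\hat P)\,dx .$$
The case $\eta_\ep=1$ is that of \cite{MS}. If $\eta_\ep\to0$, only an $L^1$ bound on $z$ is left, and geometric rigidity is false in $L^1$ \cite{CFM}. The vanishing hardening still gives, roughly, $\int|\nabla u|^2\lesssim1/\eta_\ep$. This yields no compactness for $\nabla u$, but it shows that the geometric nonlinearities, which have size $\ep|\nabla u|^2$, are of order $\ep/\eta_\ep$ in $L^1$. This number is the ratio of yield stress to hardening modulus, familiar from Consid\`ere's necking criterion. We prove the following.

\begin{itemize}
\item If $\eta_\ep\to\eta\ge0$ and $\eta_\ep/\ep\to\infty$, the evolutions converge to linearized plasticity with hardening modulus $\eta$. For $\eta=0$ this is the Prandtl--Reuss model (Theorem \ref{main}).
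\item If $\eta_\ep=O(\ep)$, then for every body and every material there is a smooth safe load under which the deformations do not even approach the identity (Theorem \ref{sharp}).
\item For a fixed loading the constant in $\eta_\ep\sim\kappa\ep$ matters. Large $\kappa$ suffices if the limit stress is regular, whereas for small $\kappa$ linearization fails already in simple shear without forces (Theorem \ref{critical}).
\end{itemize}

The proof is organized according to the evolutionary $\Gamma$-convergence scheme of \cite{MRS}. From \cite{MS} we take the idea of building competitors by composition and matrix exponentials, and of estimating them separately on good and bad sets. Moving boundary data are handled as in \cite{FM,Dav}. The additional ingredients are $L^1$ estimates for the errors in the additive decomposition and in the dissipation (Lemmas \ref{kin} and \ref{calib}), and a stress--strain duality inequality for Lipschitz domains with mixed boundary conditions (Lemma \ref{duality}).

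\section{Problem setup and results}

Let $\Omega\subset\R^d$, $d\ge2$, be a bounded connected Lipschitz domain, let $\Gamma\subset\partial\Omega$ be nonempty and relatively open, and set $\GN=\partial\Omega\setminus\Gamma$. We assume that the interface $\Sigma=\overline\Gamma\setminus\Gamma$, which may be empty, is covered by finitely many rotated graphs of Lipschitz maps $\R^{d-2}\to\R^2$. We write $W^{1,s}_\Gamma$ and $C^\infty_\Gamma$ for the fields in $W^{1,s}(\Omega;\R^d)$ and $C_c^\infty(\R^d;\R^d)$ that vanish on $\Gamma$.

Let $\M=\R^{d\times d}$, and let $\Ms$ and $\Md$ be the symmetric and the symmetric trace-free matrices. We set $Eu=(\nabla u)^\sy$ and $|A|_\C^2=\frac12A{:}\C A$. The norm of $L^s(\Omega)$ is $\|\cdot\|_s$. The bracket $\la A,B\ra$ denotes $\int_\Omega A{:}B\,dx$, or the pairing of a continuous field with a measure on $\overline\Omega$. The parameter $\ep$ runs through a null sequence, and
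$$0<\eta_\ep\to\eta\in[0,\infty),\qquad \gamma_\ep:=\ep/\eta_\ep .$$

\subsection*{The material}
The elastic density $\Wel$ is $C^1$ on $\GL$ and $+\infty$ elsewhere. For $F\in\GL$ and $Q\in\SO$ it satisfies
\begin{subequations}\label{el}
\begin{align}
&\Wel(QF)=\Wel(F)\ge c_1\dist^2(F,\SO),\label{el1}\\
&|\partial\Wel(F)F^\top|\le c_2(\Wel(F)+1),\label{el2}\\
&\Wel(I+A)=|A|_\C^2+o(|A|^2)\quad\text{as }A\to0.\label{el3}
\end{align}
\end{subequations}
The symmetric tensor $\C$ then vanishes on antisymmetric matrices and is positive definite on $\Ms$. The control \eqref{el2} of the Kirchhoff stress follows from the control of the Mandel stress assumed in \cite{MS}; see \cite{Ball}.

The hardening density $\Wh:\M\to[0,\infty]$ is Borel measurable, infinite outside $\SL$, and
\begin{equation}\label{hard}
\Wh(P)\ge c_3|P-I|^2,\qquad \Wh(P)=|P-I|_\Hh^2+o(|P-I|^2)\ \text{ as }\SL\ni P\to I,
\end{equation}
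with $\Hh$ symmetric and positive definite. We fix $r\in[1,2]$ such that
\begin{equation}\label{growth}
|FP|^r\le c\big(1+\Wel(F)+\Wh(P)\big)\qquad\text{for all }F,P.
\end{equation}
This is no restriction, since \eqref{growth} always holds with $r=1$. It holds with $r=2$ if $\{\Wh<\infty\}$ is bounded.

The function $R:\M\to[0,\infty]$ is convex, positively $1$-homogeneous, infinite outside $\Md$, and
\begin{equation}\label{R}
c_4|A|\le R(A)\le c_5|A|\qquad\text{on }\Md .
\end{equation}
All constants $c_i$ are positive. Thus $R$ is the support function of the elastic domain $\K=\{\tau\in\M\mid\tau{:}A\le R(A)\ \forall A\}$. For $P_0,P_1\in\SL$ let
$$D(P_0,P_1)=\inf\Big\{\int_0^1R(\dot PP^{-1})\,ds\ \Big|\ P\in C^1([0,1];\SL),\ P(0)=P_0,\ P(1)=P_1\Big\},$$
and let $D=\infty$ otherwise. Then $D$ obeys the triangle inequality, $D(P_1,P_0)\le(c_5/c_4)D(P_0,P_1)$, and $D(P,\exp(A)P)\le R(A)$.

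\subsection*{The loading}
The boundary displacement is
\begin{equation}\label{w}
w\in W^{1,1}\big(0,T;C^1_0(\R^d;\R^d)\big),
\end{equation}
where $C_0^1$ is the closure of $C_c^\infty$ in the $C^1$ norm. If $w\not\equiv0$ the stress enters the power, and in this case only we also require
\begin{equation}\label{el4}
\partial\Wel(I+A)=\C A+o(|A|)\quad\text{as }A\to0 .
\end{equation}
Forces act through the functional $u\mapsto\la\rho(t),Eu\ra$, which corresponds to the body force $-{\rm div}\rho$ and the traction $\rho\nu$. If $\eta>0$ we assume
\begin{equation}\label{load1}
\rho\in W^{1,1}\big(0,T;L^{r'}(\Omega;\Ms)\big),\qquad 1/r+1/r'=1 .
\end{equation}
If $\eta=0$ we take $r=1$ and assume the safe-load condition: for some $\beta>0$,
\begin{equation}\label{load0}
\rho\in W^{1,1}\big(0,T;C(\overline\Omega;\Ms)\big),\qquad \rho(t,x)+A\in\K\ \text{ whenever }|A|\le\beta .
\end{equation}

\subsection*{The finite-strain system}
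The state space is $\cQ=W^{1,1}_\Gamma\times L^2(\Omega;\M)$. With a time $t$ and a state $q=(v,z)$ we associate
\begin{gather*}
\varphi=\id+\ep v,\qquad y=\id+\ep u:=\varphi+\ep w(t,\varphi),\qquad P=I+\ep z,\\
F=\nabla yP^{-1}=QU,\qquad e=(U-I)/\ep,
\end{gather*}
where $QU$ is the polar decomposition. For small $\ep$ the map $v\mapsto u$ is a bijection onto $w(t)+W^{1,1}_\Gamma$, and $u=v$ if $w=0$. Set
\begin{gather*}
\cH_\ep(z)=\frac{\eta_\ep}{\ep^2}\int_\Omega\Wh(P)\,dx,\qquad
\cW_\ep(u,z)=\frac1{\ep^2}\int_\Omega\Wel(F)\,dx+\cH_\ep(z),\\
\cE_\ep(t,q)=\cW_\ep(u,z)-\la\rho(t),Eu\ra,\qquad
\cD_\ep(z,\hat z)=\frac1\ep\int_\Omega D(I+\ep z,I+\ep\hat z)\,dx,
\end{gather*}
with $\cE_\ep=\infty$ if $\cW_\ep=\infty$. Applying \eqref{el2} and Gronwall's lemma along the segment from $I$ to $G$ gives
\begin{equation}\label{mult}
|\Wel(GF)-\Wel(F)|\le c(\Wel(F)+1)|G-I|\qquad\text{for }|G-I|\le1/2 .
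\end{equation}
Hence, for states of finite energy, $\cE_\ep(\cdot,q)$ is absolutely continuous and
\begin{equation}\label{power}
\partial_t\cE_\ep(t,q)=\la S,V\ra-\la\rho,V\nabla y\ra-\la\dot\rho,Eu\ra .
\end{equation}
Here $S=\ep^{-1}\partial\Wel(F)F^\top$ is the rescaled Kirchhoff stress and $V=\nabla\dot w(t,\varphi)(I+\ep\nabla w(t,\varphi))^{-1}$. For a trajectory $q_\ep=(v_\ep,z_\ep)$, let $\Diss_\ep(t)$ be the supremum of $\sum_i\cD_\ep(z_\ep(t_{i-1}),z_\ep(t_i))$ over all partitions of $[0,t]$.

\begin{definition}[Approximate solutions]\label{approx}
Trajectories $q_\ep:[0,T]\to\cQ$ of finite energy and with integrable power are \emph{approximate solutions} if there are $\alpha_\ep\to0$ with the following property. For every $t\in[0,T]$ there is $s\in[0,T]$ with $|s-t|\le\alpha_\ep$ such that
\begin{align}
&\cE_\ep(s,q_\ep(t))\le\cE_\ep(s,\hat q)+\cD_\ep(z_\ep(t),\hat z)+\alpha_\ep\qquad\forall\hat q=(\hat v,\hat z)\in\cQ,\label{S}\\
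&\cE_\ep(t,q_\ep(t))+\Diss_\ep(t)\le\cE_\ep(0,q_\ep(0))+\int_0^t\partial_t\cE_\ep(t',q_\ep(t'))\,dt'+\alpha_\ep .\label{E}
\end{align}
\end{definition}

Energetic solutions satisfy this with $\alpha_\ep=0$, but we do not claim that they exist. The definition also covers the approximate incremental minimizers of \cite{MRS,MS}. Start from a stable state, take a partition of fineness at most $\alpha_\ep$, and let $q^i$ minimize $\cE_\ep(t_i,\cdot)+\cD_\ep(z^{i-1},\cdot)$ up to the error $\alpha_\ep(t_i-t_{i-1})/T$. The right-continuous piecewise constant interpolant satisfies \eqref{S} by the triangle inequality, and \eqref{E} by comparison of $q^i$ with $q^{i-1}$. Such $q^i$ exist as soon as the infima are finite. This is the case if $\rho=0$, if \eqref{growth} holds for some exponent larger than $1$, and, by Lemma \ref{coerc}, for small $\ep$ in Theorems \ref{main} and \ref{critical}(i).

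\subsection*{The linearized system}
Let $\cA(w)$ be the set of triples $(u,e,p)$, with $u\in BD(\Omega)$, $e\in L^2(\Omega;\Ms)$, and $p$ a bounded $\Md$-valued measure on $\overline\Omega$, such that
\begin{equation}\label{compat}
E\big(1_\Omega(u-w)\big)=1_\Omega(e-Ew)+p\qquad\text{as distributions on }\R^d\setminus\GN .
\end{equation}
This says that $Eu=e+p$ in $\Omega$ and that $p$ has surface density $(w-u)\odot\nu$ on $\Gamma$. In particular $e$ and $p$ determine $u$. If $\eta>0$ we also require $p\in L^2(\Omega;\Md)$, and then $u\in w+W^{1,2}_\Gamma$ by Korn's inequality. Terms carrying the factor $\eta$ are omitted when $\eta=0$. With $\sigma=\C e$, define
\begin{gather*}
\cW_0=\int_\Omega\big(|e|_\C^2+\eta|p|_\Hh^2\big)dx,\qquad \cE_0=\cW_0-\la\rho,e+p\ra,\\
\cP_0=\la\sigma-\rho,E\dot w\ra-\la\dot\rho,e+p\ra,\qquad
\cR(p)=\int_{\overline\Omega}R\Big(\frac{dp}{d|p|}\Big)d|p|,
\end{gather*}
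and let $\Diss_0(t)$ be the variation of $p$ on $[0,t]$ with respect to $\cR$.

\begin{definition}[Linearized solutions]
A triple $(u,e,p)\in\cA(w(t))$ is \emph{stable} at time $t$ if it minimizes $\cE_0(t,\hat e,\hat p)+\cR(\hat p-p)$ among $(\hat u,\hat e,\hat p)\in\cA(w(t))$. A \emph{linearized solution} is a trajectory that is stable at all times and along which
$$\cE_0(t)+\Diss_0(t)=\cE_0(0)+\int_0^t\cP_0\,ds\qquad\forall t\in[0,T].$$
\end{definition}

Mass of $p$ on $\GN$ is allowed only for convenience: by Lemma \ref{lin} a solution never develops any. For $\eta=0$ we thus recover the quasistatic evolutions of Prandtl--Reuss plasticity as formulated in \cite{DDM}. The initial datum determines $e$, and for $\eta>0$ also $u$ and $p$. For $\eta=0$ the latter two need not be unique.

We assume that, for some $(u^0,e^0,p^0)\in\cA(w(0))$ with $|p^0|(\GN)=0$,
\begin{equation}\label{init}
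e_\ep(0)\wto e^0\text{ in }L^2,\qquad z_\ep(0)\wsto p^0,\qquad \cW_\ep(u_\ep(0),z_\ep(0))\to\cW_0(e^0,p^0).
\end{equation}
Weak$^*$ convergence of $z_\ep$ always refers to measures on $\overline\Omega$. If $w(0)=0$ and $\rho(0)=0$, one may start \emph{from rest}, that is, from the stable state $q_\ep(0)=0$.

\begin{theorem}[Linearization]\label{main}
Under the assumptions above, let $\eta_\ep/\ep\to\infty$ and let $q_\ep$ be approximate solutions satisfying \eqref{init}.
\begin{itemize}
\item[(a)] Every subsequence has a further subsequence such that, for all $t$,
$$u_\ep(t)\wsto u(t)\text{ in }BD(\Omega),\qquad z_\ep(t)\wsto p(t),\qquad\Diss_\ep(t)\to\Diss_0(t),$$
where $(u,e,p)$ is a linearized solution starting from $(u^0,e^0,p^0)$.
\item[(b)] Along the whole sequence and uniformly in $t$, $e_\ep(t)\to e(t)$ strongly in $L^2$ and $\cW_\ep(u_\ep(t),z_\ep(t))\to\cW_0(e(t),p(t))$. If \eqref{el4} holds, also $S_\ep(t)\to\sigma(t)$ strongly in $L^1$.
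\item[(c)] If $\eta>0$, then $(u_\ep(t),z_\ep(t))\to(u(t),p(t))$ strongly in $W^{1,r}\times L^2$, along the whole sequence and uniformly in $t$.
\end{itemize}
\end{theorem}

The material and the loads of \cite{MS} correspond to $\eta_\ep=1$, $w=0$, and $r=2$. There, (c) gives strong convergence in the energy space $H^1\times L^2$, where \cite{MS} has strong convergence only for exponents below $2$.

\begin{theorem}[Necessity of the scaling]\label{sharp}
Let $\Omega,\Gamma,\Wel,\Wh,R$ be as above and $\kappa>0$. There is $\pi\in C_c^\infty(\Omega)$ such that, for the safe loading $w=0$, $\rho=t\pi I$ and any $\eta_\ep\le\kappa\ep$, all approximate solutions starting from rest satisfy
$$\liminf_{\ep\to0}\ \sup_{t\in[0,T]}\|y_\ep(t)-\id\|_1>0 .$$
\end{theorem}

Consequently, \emph{approximate solutions from rest exist and linearize for every admissible loading vanishing at $t=0$ if and only if $\eta_\ep/\ep\to\infty$.} The last result looks at a single loading on the borderline scale.

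\begin{theorem}[The critical scale]\label{critical}
Let $\eta=0$.
\begin{itemize}
\item[(i)] Suppose that a linearized solution starting from $(u^0,e^0,p^0)$ has stress $\sigma\in W^{1,1}(0,T;L^\infty)$. Then there is $\kappa^*$, depending on the body, the material, the loading, and $\sigma$, such that Theorem \ref{main} holds under the weaker condition $\eta_\ep\ge\kappa^*\ep$.
\item[(ii)] Let $R(A)=|A|$ and $\C A=2\mu A$ on $\Md$. Let $\Gamma=\partial\Omega$, $\rho=0$, $T=1/(\sqrt2\mu)$, and $w(t)=tw_1$ with $w_1(x)=x_2{\bf e}_1$ on $\overline\Omega$. There is $\kappa_*>0$ such that, if $\eta_\ep\le\kappa_*\ep$, the stored energy and the dissipation at time $T$ of approximate solutions from rest cannot both converge to their linearized values.
\end{itemize}
\end{theorem}

The stress in (ii) is smooth, so both parts apply to that example. We do not know whether the regularity of $\sigma$ can be dropped in (i), and we do not identify the limit when linearization fails.

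\section{Proofs}

The letter $c$ denotes positive constants independent of $\ep$, of time, and of the state. We use the following facts on $BD(\Omega)$ for Lipschitz domains \cite{Tem,Bab}. It embeds into $L^{d/(d-1)}$, and compactly into $L^1$. Extension by zero maps it into $BD(\R^d)$. Finally, $\|u\|_1\le c|Eu|(\Omega)+c\|u\|_{L^1(\Gamma)}$.

\subsection{Energy coercivity}
Let $g_r(s)=\min\{s^2,s^r\}$. Then $g_r(s+s')\le c\,g_r(s)+c\,g_r(s')$ and
\begin{equation}\label{gr}
\|f\|_r\le c\Big(\int_\Omega g_r(|f|)\Big)^{1/2}+c\Big(\int_\Omega g_r(|f|)\Big)^{1/r}.
\end{equation}
All geometric errors will be measured by the \emph{defect}
\begin{equation}\label{defect}
\theta_\ep:=\ep+\frac1\ep\int_\Omega\big(\Wel(F)+\Wh(P)\big)dx\ \le\ \ep(1+\cW_\ep)+\gamma_\ep\cH_\ep .
\end{equation}

\begin{lemma}[Additive decomposition]\label{kin}
Every state of finite energy satisfies
\begin{gather}
\|e\|_2^2+\eta_\ep\|z\|_2^2\le c\,\cW_\ep,\qquad\int_\Omega g_r(\ep|\nabla u|)\,dx\le c\,\ep\theta_\ep,\label{kin1}\\
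\|Eu-e-z^\sy\|_1+\ep\|z\|_2^2\le c\,\theta_\ep .\label{kin2}
\end{gather}
\end{lemma}

\begin{proof}
The bounds on $e$ and $z$ follow from \eqref{el1}, \eqref{hard}, and $|U-I|=\dist(F,\SO)$. Next,
\begin{equation}\label{pt}
g_r(\dist(FP,\SO))\le c\big(\Wel(F)+\Wh(P)\big).
\end{equation}
Indeed, if $\Wel(F)+\Wh(P)\le1$ we use $|FP-Q|\le|U-I||P|+|P-I|$, and otherwise \eqref{growth}. As $y-\id=\ep w(t)$ on $\Gamma$, Lemma \ref{rigid} completes the proof of \eqref{kin1}.

Put $\omega=g_1(|FP-I|)+\Wel(F)+\Wh(P)$. We claim that
$$|(FP-I)^\sy-(U-I)-(P-I)^\sy|\le c\,\omega .$$
If $\omega$ is below a small fixed threshold, then $|F-I|^2+|P-I|^2\le c\omega$. The claim then follows from $U-I=(F-I)^\sy+O(|F-I|^2)$ and $FP-I=(F-I)+(P-I)+(F-I)(P-I)$. Above the threshold, each of the three terms is at most $c(1+\omega)\le c\omega$. Integrating the claim and using $g_1\le g_r$ gives \eqref{kin2}.
\end{proof}

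We now bound the dissipation from below. Let $\chi(P)=\min\{1,(2-|P-I|)^+\}(P-I)$. This map is Lipschitz with compact support, so integration along paths gives the first of the estimates
\begin{equation}\label{chi}
|\chi(P_1)-\chi(P_0)|\le c_\chi D(P_0,P_1),\qquad|\chi(P)-(P-I)|\le|P-I|^2 .
\end{equation}
The second is immediate.

\begin{lemma}[Calibration]\label{calib}
For every $M>0$ there is $c_M$ with the following property. If $P_0,\dots,P_n\in\SL$ and $\tau_1,\dots,\tau_n\in\K$ satisfy $|\tau_j|\le M$ and $|\tau_j-\tau_1|\le1/(2c_\chi)$, then
$$\sum_{j=1}^n\tau_j{:}\big(\chi(P_j)-\chi(P_{j-1})\big)\le\sum_{j=1}^nD(P_{j-1},P_j)+c_M\big(|P_0-I|^2+|P_n-I|^2\big).$$
\end{lemma}

\begin{proof}
Join consecutive points by arbitrary paths, of total cost $\Lambda=\int R(\dot PP^{-1})\,ds$. Let $J$ be the left-hand side and $m=|P_0-I|+|P_n-I|$. Writing $\tau_j=\tau_1+(\tau_j-\tau_1)$ we get $J\le Mm+\Lambda/2$. Hence $J\le\Lambda$ if $\Lambda\ge2Mm$.

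Let $\Lambda<2Mm$. By \eqref{R} and Gronwall's lemma there is $m_0=m_0(M)>0$ such that, for $m\le m_0$, the whole path satisfies $|P-I|\le c_Mm\le1$. Then $\chi(P)=P-I$ along it, and
$$\tau_j{:}\dot P=\tau_j{:}\dot PP^{-1}+\tau_j{:}\big(\dot PP^{-1}(P-I)\big)\le(1+c_Mm)R(\dot PP^{-1}).$$
So $J\le\Lambda+c_Mm^2$. For $m>m_0$ we have directly $J\le\Lambda+Mm^2/m_0$. Take the infimum over the paths.
\end{proof}

The case $n=1$ and \eqref{chi} show that, for measurable $\tau:\Omega\to\K$ with $|\tau|\le M$,
\begin{equation}\label{cal}
\la\tau,\hat z-z\ra\le\cD_\ep(z,\hat z)+c_M\,\ep\big(\|z\|_2^2+\|\hat z\|_2^2\big).
\end{equation}

\begin{lemma}[Coercivity]\label{coerc}
There is $\gamma_0>0$, depending only on the body, the material, and the loading, such that the following holds if $\gamma_\ep\le\gamma_0$, the initial data satisfy \eqref{init}, and $\ep$ is small. For suitable $c_0>0$ and $\lambda\in L^1(0,T)$, the functional $\cG_\ep(t,q)=\cE_\ep(t,q)+\cD_\ep(z_\ep(0),z)+c_0$ satisfies
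$$1+\cW_\ep+\|z\|_1+\|Eu\|_r\le c\,\cG_\ep(t,q),\qquad|\partial_t\cE_\ep(t,q)|\le\lambda(t)\cG_\ep(t,q).$$
\end{lemma}

\begin{proof}
If $\eta>0$, then \eqref{gr}--\eqref{kin1} give
\begin{equation}\label{gradr}
\|\nabla u\|_r\le c(1+\cW_\ep)^{1/2}+c\,\ep^{2/r-1}(1+\cW_\ep)^{1/r}.
\end{equation}
Hence $\la\rho,Eu\ra\le\frac12\cW_\ep+c$ for small $\ep$, and the first estimate follows.

If $\eta=0$, write $z^0=z_\ep(0)$. By \eqref{init}, $\|z^0\|_1+\ep\|z^0\|_2^2\le c$. By \eqref{load0} we may use \eqref{cal} with $\tau=\rho+\beta(z-z^0)/|z-z^0|$, and $\tau=\rho$ where $z=z^0$. Together with \eqref{kin2} this yields
$$\la\rho,Eu\ra+\beta\|z\|_1\le\cD_\ep(z^0,z)+c\big(1+\cW_\ep^{1/2}\big)+c\,\theta_\ep .$$
The constant in front of $\theta_\ep$ depends only on the body, the material, and the loading. By \eqref{defect} this term is at most $\frac14(1+\cW_\ep)$ when $\gamma_0$ and $\ep$ are small. This bounds $\cW_\ep+\|z\|_1$, and \eqref{kin2} bounds $\|Eu\|_1$.

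For the power, note that $\|V\|_\infty\le c\|\dot w(t)\|_{C^1}$ and $\|\nabla y\|_r\le c(1+\cW_\ep)$. If $w\not\equiv0$, then \eqref{el} and \eqref{el4} give $|\partial\Wel(F)F^\top|\le c(\Wel(F)^{1/2}+\Wel(F))$, so that $\|S\|_1\le c(1+\cW_\ep)$. Now use \eqref{power}.
\end{proof}

\begin{corollary}[A priori bound]\label{apriori}
In the situation of Lemma \ref{coerc}, approximate solutions satisfy
$$\sup_t\big(\cW_\ep(u_\ep(t),z_\ep(t))+\|z_\ep(t)\|_1+\|Eu_\ep(t)\|_r\big)+\Diss_\ep(T)\le c,$$
and their power is bounded by $c\lambda$. After replacing $\alpha_\ep$ by another null sequence, \eqref{S} holds with $s=t$.
\end{corollary}

\begin{proof}
Let $f(t)=|\partial_t\cE_\ep(t,q_\ep(t))|$. By \eqref{E}, $\cG_\ep(t,q_\ep(t))\le c+\int_0^tf$, so $f(t)\le\lambda(t)(c+\int_0^tf)$. Gronwall's lemma bounds $\int_0^Tf$ and hence $\cG_\ep$. Then \eqref{E} bounds the dissipation.

For stability at time $t$ we need only consider $\hat q$ with $\cE_\ep(t,\hat q)+\cD_\ep(z_\ep(t),\hat z)\le\cE_\ep(t,q_\ep(t))$. These satisfy $\cG_\ep(t,\hat q)\le\cG_\ep(t,q_\ep(t))\le c$. Since $|\partial_t\cG_\ep|\le\lambda\cG_\ep$, replacing $s$ by $t$ changes both sides of \eqref{S} by at most $c|\int_s^t\lambda|$, which tends to zero uniformly.
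\end{proof}

\subsection{$\Gamma$--liminf inequalities}
Call a sequence of times and states $(t_\ep,q_\ep)$ \emph{bounded} if $\cW_\ep$ and $\gamma_\ep$ are bounded along it. Then $\theta_\ep$ is bounded. By Lemma \ref{kin}, $y_\ep\to\id$ in $W^{1,r}$ and $P_\ep\to I$ in $L^2$. Hence $\varphi_\ep\to\id$ and $F_\ep,Q_\ep\to I$ in measure. The \emph{good sets}
$$A_\ep=\{|U_\ep-I|\le\ep^{1/4}\},\qquad Z_\ep=A_\ep\cap\{|P_\ep-I|\le\ep^{1/4}\}$$
satisfy $|\Omega\setminus A_\ep|\le c\ep^{3/2}$ and $|\Omega\setminus Z_\ep|\le c\ep^{1/2}$ by Chebyshev's inequality. In particular,
\begin{equation}\label{bad}
\frac1\ep\int_{\Omega\setminus A_\ep}\big(\Wel(F_\ep)+1\big)dx\to0 .
\end{equation}

\begin{lemma}[Energy]\label{liminf}
Let $(t_\ep,q_\ep)$ be bounded, with $e_\ep\wto e$ in $L^2$ and, if $\eta>0$, $z_\ep\wto p$ in $L^2$. Then $\liminf\cW_\ep\ge\cW_0(e,p)$. If $\cW_\ep\to\cW_0(e,p)$, these convergences are strong, and for $\eta>0$ the densities $\ep^{-2}(\Wel(F_\ep)+\Wh(P_\ep))$ are equi-integrable.
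\end{lemma}

\begin{proof}
By \eqref{el} and \eqref{hard} we have, with uniform $o(1)$,
\begin{equation}\label{taylor}
\begin{aligned}
\ep^{-2}\Wel(F_\ep)&=|e_\ep|_\C^2+o(1)|e_\ep|^2&&\text{on }A_\ep,\\
\ep^{-2}\Wh(P_\ep)&=|z_\ep|_\Hh^2+o(1)|z_\ep|^2&&\text{on }Z_\ep .
\end{aligned}
\end{equation}
Moreover $1_{A_\ep}e_\ep\wto e$ and, for $\eta>0$, $1_{Z_\ep}z_\ep\wto p$. The inequality follows by convexity. If the energies converge, the energy on the complements of the good sets tends to zero, and $1_{A_\ep}e_\ep$ and (for $\eta>0$) $1_{Z_\ep}z_\ep$ converge strongly. On the complements, the strains are controlled by the energy through \eqref{el1} and \eqref{hard}.
\end{proof}

\begin{lemma}[Dissipation]\label{liminfD}
If $\hat z_\ep-z_\ep\wsto\tilde p$ and $\ep(\|z_\ep\|_2^2+\|\hat z_\ep\|_2^2)\to0$, then $\cR(\tilde p)\le\liminf\cD_\ep(z_\ep,\hat z_\ep)$. In particular, $\tilde p$ is $\Md$-valued if the right-hand side is finite.
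\end{lemma}

\begin{proof}
Pass to the limit in \eqref{cal} and take the supremum over $\tau\in C(\overline\Omega;\K)$.
\end{proof}

\begin{lemma}[Power]\label{pow}
Let $(t_\ep,q_\ep)$ be bounded. If \eqref{el4} holds, then $\|S_\ep-\C e_\ep\|_1\to0$. If $t_\ep=t$ is a differentiability point of $w$ and $\rho$, then
$$\partial_t\cE_\ep(t,q_\ep)=\la\C e_\ep-\rho,E\dot w\ra-\la\dot\rho,Eu_\ep\ra+o(1).$$
\end{lemma}

\begin{proof}
On $A_\ep$, frame indifference and \eqref{el4} give $S_\ep=Q_\ep(\C e_\ep+o(1)|e_\ep|)Q_\ep^\top$, and $Q_\ep\to I$ in $L^2$. On $\Omega\setminus A_\ep$ use \eqref{el2} and \eqref{bad}. The second claim follows from \eqref{power}, since $V_\ep\to\nabla\dot w(t)$ boundedly and in measure. It is trivial if $w\equiv0$.
\end{proof}

\subsection{Mutual recovery sequence}
We perturb the plastic strain only on the good set $Z_\ep$. For this reason no upper bound or regularity of $\Wh$ is needed away from the identity.

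\begin{lemma}[Mutual recovery sequence]\label{mutual}
Let $(t_\ep,q_\ep)$ be bounded, with $t_\ep\to t$, $e_\ep\wto e$ in $L^2$ and, if $\eta>0$, $z_\ep\wto p$ in $L^2$. Given $\tilde v\in C^\infty_\Gamma$ and $\tilde p\in L^\infty(\Omega;\Md)$, there are $\hat q_\ep\in\cQ$ with $\cD_\ep(z_\ep,\hat z_\ep)\le\cR(\tilde p)$ and
$$\cE_\ep(t_\ep,\hat q_\ep)-\cE_\ep(t_\ep,q_\ep)\to\cW_0(e+E\tilde v-\tilde p,\,p+\tilde p)-\cW_0(e,p)-\la\rho(t),E\tilde v\ra .$$
If $q_\ep$ is stable at time $t_\ep$ up to an error $o(1)$, then $\sigma=\C e$ satisfies
\begin{equation}\label{static}
\la\sigma-\rho(t),E\tilde v\ra=0\quad\forall\tilde v\in C^\infty_\Gamma,\qquad\sigma-\eta\Hh p\in\K\ \text{ a.e.}
\end{equation}
\end{lemma}

\begin{proof}
{\it Step 1: Construction.} Define $\hat q_\ep$ by
$$\hat\varphi_\ep=\varphi_\ep+\ep\tilde v(\varphi_\ep),\qquad\hat P_\ep=\exp(\ep1_{Z_\ep}\tilde p)P_\ep .$$
Then $\hat\varphi_\ep=\id$ on $\Gamma$, and the bound on $\cD_\ep$ holds. By the chain rule $\nabla\hat y_\ep=(I+\ep B_\ep)\nabla y_\ep$, where
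$$I+\ep B_\ep=\big(I+\ep\nabla w(t_\ep,\hat\varphi_\ep)\big)\big(I+\ep\nabla\tilde v(\varphi_\ep)\big)\big(I+\ep\nabla w(t_\ep,\varphi_\ep)\big)^{-1}.$$
As $\nabla w$ is uniformly continuous, $B_\ep\to\nabla\tilde v$ boundedly and in measure. Hence $\nabla\hat u_\ep-\nabla u_\ep=B_\ep\nabla y_\ep\to\nabla\tilde v$ in $L^r$, which settles the load term.

{\it Step 2: Elastic energy.} Outside $A_\ep$ we have $\hat F_\ep=(I+\ep B_\ep)F_\ep$, so the energy difference there tends to zero by \eqref{mult} and \eqref{bad}. On $A_\ep$,
$$Q_\ep^\top\hat F_\ep=(I+\ep Q_\ep^\top B_\ep Q_\ep)(I+\ep e_\ep)\exp(-\ep1_{Z_\ep}\tilde p)=I+\ep(e_\ep+b_\ep)$$
with $b_\ep=Q_\ep^\top B_\ep Q_\ep-1_{Z_\ep}\tilde p+O(\ep^{1/4})$. The fields $1_{A_\ep}b_\ep$ are uniformly bounded and converge to $\nabla\tilde v-\tilde p$ in $L^2$. By \eqref{el3}, on $A_\ep$,
$$\ep^{-2}\big(\Wel(\hat F_\ep)-\Wel(F_\ep)\big)=\C e_\ep{:}b_\ep+|b_\ep|_\C^2+o(1)(1+|e_\ep|^2).$$
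The integral of this expression converges to $\int_\Omega(|e+E\tilde v-\tilde p|_\C^2-|e|_\C^2)\,dx$.

{\it Step 3: Hardening energy.} Outside $Z_\ep$ it is unchanged. On $Z_\ep$ we have $\tilde p_\ep:=\hat z_\ep-z_\ep=\tilde p+O(\ep^{1/4})$, and \eqref{hard} gives
$$\cH_\ep(\hat z_\ep)-\cH_\ep(z_\ep)=\eta_\ep\int_{Z_\ep}\big(\Hh z_\ep{:}\tilde p_\ep+|\tilde p_\ep|_\Hh^2+o(1)(1+|z_\ep|^2)\big)dx .$$
Since $\eta_\ep\|z_\ep\|_2^2\le c$, this tends to $\eta\int_\Omega(|p+\tilde p|_\Hh^2-|p|_\Hh^2)\,dx$ if $\eta>0$, and to $0$ if $\eta=0$.

{\it Step 4: Stability.} In the stable case the limit of the energy difference is at least $-\cR(\tilde p)$. Replace $(\tilde v,\tilde p)$ by $\delta(\tilde v,\tilde p)$, divide by $\delta$, and let $\delta\downarrow0$. We obtain $\la\sigma-\eta\Hh p,\tilde p\ra-\la\sigma-\rho,E\tilde v\ra\le\cR(\tilde p)$, which is \eqref{static}.
\end{proof}

\subsection{Proof of Theorem \ref{main}}\label{sec:main}
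Let $\Theta_\ep$ be the supremum over $[0,T]$ of the defect of $q_\ep(t)$. Corollary \ref{apriori}, \eqref{defect}, and $\gamma_\ep\to0$ imply
\begin{equation}\label{Theta}
\Theta_\ep\to0 .
\end{equation}
From here on we use only \eqref{Theta} and $\gamma_\ep\le\gamma_0$.

{\it Step 1: Selection.} By Helly's theorem, along a subsequence $\Diss_\ep\to\Delta$ pointwise, with $\Delta$ nondecreasing. As $\K$ contains the ball of radius $c_4$, \eqref{cal} and \eqref{kin2} give
\begin{equation}\label{bv}
c_4\|z_\ep(t)-z_\ep(s)\|_1\le\Diss_\ep(t)-\Diss_\ep(s)+c\,\Theta_\ep\qquad(s<t).
\end{equation}
Extract further so that $z_\ep(t)$ converges weakly$^*$ on a countable dense set of times containing the discontinuities of $\Delta$. By \eqref{bv}, $z_\ep(t)\wsto p(t)$ for all $t$, and the convergence is weak in $L^2$ if $\eta>0$. By Lemma \ref{liminfD}, $p(t)$ is $\Md$-valued and $\Diss_0\le\Delta$.

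{\it Step 2: Stability.} Let $t_\ep\to t$ be such that $z_\ep(t_\ep)\wsto p(t)$, for instance $t_\ep=t$. The sequence $(u_\ep(t_\ep),e_\ep(t_\ep))$ is bounded in $BD\times L^2$. Let $(u,e)$ be a weak$^*$ cluster point. On $\R^d\setminus\GN$ we have $E(1_\Omega(u_\ep-w))=1_\Omega(Eu_\ep-Ew)$. Hence \eqref{kin2} and \eqref{Theta} show that $(u,e,p(t))\in\cA(w(t))$. By Corollary \ref{apriori} and Lemma \ref{mutual}, this triple satisfies \eqref{static}. By Lemma \ref{lin}(a) it is stable and is determined by $t$ and $p(t)$. We call it $(u(t),e(t),p(t))$; no further extraction is needed.

By \eqref{kin2}, $\la\tau,Eu_\ep(t_\ep)\ra\to\la\tau,e(t)+p(t)\ra$ for continuous symmetric $\tau$. If $\eta>0$ this holds for bounded $\tau$ and then, by the $L^r$ bound on $Eu_\ep$, for $\tau\in L^{r'}$. So the load terms converge. By Lemma \ref{pow} and dominated convergence, the powers converge to $\cP_0$ in $L^1(0,T)$.

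{\it Step 3: Energy balance.} From \eqref{E}, \eqref{init}, and Lemma \ref{lin}(b),
\begin{equation}\label{chain}
\limsup_{\ep\to0}\cE_\ep(t,q_\ep(t))+\Delta(t)\le\cE_0(0)+\int_0^t\cP_0\,ds\le\cE_0(t)+\Diss_0(t).
\end{equation}
On the other hand $\Diss_0\le\Delta$, and $\cE_0(t)\le\liminf\cE_\ep(t,q_\ep(t))$ by Lemma \ref{liminf}. So equality holds throughout, $\Delta=\Diss_0$, and (a) is proved.

{\it Step 4: Uniform convergence.} By Lemma \ref{lin}(c), $\Delta$ is continuous, so the monotone functions $\Diss_\ep$ converge uniformly. By \eqref{bv}, Step 2 now applies to every sequence $t_\ep\to t$, and \eqref{chain} holds with $\cE_\ep(t_\ep,q_\ep(t_\ep))$ on the left. Thus the stored energies at $t_\ep$ converge, and $e_\ep(t_\ep)\to e(t)$ strongly by Lemma \ref{liminf}. Lemma \ref{pow} gives the convergence of $S_\ep(t_\ep)$. The limits are continuous in $t$ and independent of the subsequence, so (b) follows.

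{\it Step 5: Strong convergence of the gradients.} Let $\eta>0$ and $t_\ep\to t$, and omit the times. Lemma \ref{liminf} gives $z_\ep\to p$ in $L^2$, so $Eu_\ep\to Eu$ in $L^1$ by \eqref{kin2}. Set $y'_\ep=\id+\ep(u_\ep-u)$. Since $\dist(I+A,\SO)\le|A^\sy|+c|A|^2$, and $\nabla u_\ep$ is bounded in $L^1$ by \eqref{gradr},
$$f_\ep:=\ep^{-2}g_r(\dist(\nabla y'_\ep,\SO))\to0\quad\text{in measure}.$$
By \eqref{pt}, $f_\ep\le c\ep^{-2}(\Wel(F_\ep)+\Wh(P_\ep))+c|\nabla u|^2$, which is equi-integrable by Lemma \ref{liminf}. Hence $f_\ep\to0$ in $L^1$. On $\Gamma$ we have $y'_\ep-\id=\ep(w(t_\ep)-w(t))=o(\ep)$. Lemma \ref{rigid} yields $\int_\Omega g_r(\ep|\nabla u_\ep-\nabla u|)=o(\ep^2)$, and \eqref{gr} gives $\nabla u_\ep\to\nabla u$ in $L^r$. Since $(u,p)$ is unique and continuous in time with values in $H^1\times L^2$, (c) follows.\qed

\subsection{Proof of Theorem \ref{sharp}}
Fix a ball $B\Subset\Omega$ and $\pi_1\in C_c^\infty(\Omega)$ with $\pi_1=|x|^2/2$ on $B$. Let $\pi=M\pi_1$. Since $\rho=t\pi I$ is hydrostatic, \eqref{load0} holds with $\beta=c_4$ for every $M$. The load functional is $-t\int_\Omega\nabla\pi\cdot u\,dx$.

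Let $Y\ne\id$ be the flow, at a small time, of a divergence-free field in $C_c^\infty(B;\R^d)$. Then $\hat P=(\nabla Y^\top\nabla Y)^{1/2}$ lies in $\SL$ and is so close to $I$ that $\Wh(\hat P)$ is bounded. The state $\hat q=\ep^{-1}(Y-\id,\hat P-I)$ has no elastic energy. As $Y$ preserves $B$ and the Lebesgue measure, $\int_B|Y|^2=\int_B|x|^2$, that is, $-\int_Bx\cdot(Y-x)=\frac12\int_B|Y-x|^2$. For $s\ge T/2$ and $M$ large, depending on $\kappa$, we therefore have
$$\cE_\ep(s,\hat q)+\cD_\ep(0,\hat z)\le\frac1\ep\int_B\Big(\kappa\Wh(\hat P)+R(\log\hat P)-\frac{Ms}2|Y-x|^2\Big)dx\le-\frac1\ep .$$

Put $m_\ep=\sup_t\|u_\ep(t)\|_1$. From \eqref{E} we get $\Diss_\ep(T)\le c\,m_\ep+\alpha_\ep$. Condition \eqref{S} at $t=T$ and the triangle inequality give
$$-c\,m_\ep\le\cE_\ep(s,q_\ep(T))\le-\frac1\ep+\cD_\ep(z_\ep(T),0)+\alpha_\ep\le-\frac1\ep+c\,m_\ep+c\,\alpha_\ep .$$
Hence $\liminf\ep m_\ep>0$.\qed

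\subsection{Proof of Theorem \ref{critical}}
{\it Part} (i). Let $\eta_\ep\ge\kappa\ep$ with $\kappa\ge1/\gamma_0$. Corollary \ref{apriori} applies, so $\Theta=\limsup\Theta_\ep$ is finite. By Subsection \ref{sec:main} it suffices to show that $\Theta=0$. We do this by calibrating with the limit stress $\sigma=\C e$. Below, the constants multiplying $\Theta_\ep$ do not depend on $\kappa$ or on the approximate solutions.

By \eqref{chi}, $\chi_\ep=\ep^{-1}\chi(P_\ep)$ has bounded variation in time with values in $L^1$. Divide $[0,T]$ into a fixed number of intervals on which $\sigma$ oscillates by at most $1/(2c_\chi)$ in $L^\infty$. On each of them, intersected with $[0,t]$, take a partition $(s_j)$ and apply Lemma \ref{calib} pointwise with $\tau_j=\sigma(s_j)$. Summing by parts and refining the partitions gives
\begin{equation}\label{crit1}
\Diss_\ep(t)\ge\big[\la\sigma,\chi_\ep\ra\big]_0^t-\int_0^t\la\dot\sigma,\chi_\ep\ra\,ds-c\,\Theta_\ep .
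\end{equation}
The fields $\sigma-\rho$ and $\dot\sigma-\dot\rho$ are bounded in space, so by density (Subsection \ref{sec:dual}) they annihilate $E(u_\ep-w)$. Moreover $\|Eu_\ep-e_\ep-\chi_\ep^\sy\|_1\le c\,\Theta_\ep$ by \eqref{kin2} and \eqref{chi}. Hence
\begin{align}
\la\sigma,\chi_\ep\ra&=\la\rho,Eu_\ep\ra+\la\sigma-\rho,Ew\ra-\la\sigma,e_\ep\ra+O(\Theta_\ep),\label{crit2}\\
\la\dot\sigma,\chi_\ep\ra&=\la\dot\rho,Eu_\ep\ra+\la\dot\sigma-\dot\rho,Ew\ra-\la\C e_\ep,\dot e\ra+O(\|\dot\sigma\|_\infty\Theta_\ep).\label{crit3}
\end{align}
Define the functions of time
\begin{gather*}
J_\ep=\cW_\ep-\la\sigma,e_\ep\ra+\int_\Omega|e|_\C^2\,dx,\qquad k=\la\sigma-\rho,Ew\ra-\int_\Omega|e|_\C^2\,dx,\\
\Pi_\ep=\partial_t\cE_\ep(\cdot,q_\ep)+\la\dot\sigma,\chi_\ep\ra-\dot k .
\end{gather*}
Inserting \eqref{crit1} and \eqref{crit2} into \eqref{E}, we find
$$J_\ep(t)\le J_\ep(0)+\int_0^T\Pi_\ep^+\,ds+c\,\Theta_\ep+\alpha_\ep .$$
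Here $J_\ep(0)\to0$ by \eqref{init}. Completing the square on $A_\ep$ and using \eqref{taylor} shows that $J_\ep(t)\ge\cH_\ep(z_\ep(t))-o(1)$, uniformly in $t$. By Lemma \ref{pow} and \eqref{crit3}, for a.e.\ time,
$$\Pi_\ep=\la\C e_\ep-\sigma,E\dot w-\dot e\ra+O(\|\dot\sigma\|_\infty\Theta_\ep)+o(1).$$
Every weak cluster point of $\C e_\ep$ satisfies \eqref{static} by Lemma \ref{mutual}. By Lemma \ref{lin}(d), the first term thus has nonpositive upper limit. The $\Pi_\ep$ have a common integrable majorant, so Fatou's lemma gives $\limsup_\ep\sup_t\cH_\ep(z_\ep(t))\le c\,\Theta$. Now \eqref{defect} yields $\Theta\le c\,\Theta/\kappa$, and $\Theta=0$ if $\kappa>c$.

{\it Part} (ii). The linearized solution is elastic: $u=w$ and $p=0$, since $|\sigma(t)|=\sqrt2\mu t\le1$. At time $T$ it has $\cW_0=\mu T^2|\Omega|/2$ and $\Diss_0=0$. Suppose that the stored energy and the dissipation converge to these values. As $\rho=0$, the bound on $S$ in the proof of Lemma \ref{coerc} gives $|\partial_t\cE_\ep|\le c(1+\cE_\ep)$, whatever $\eta_\ep$ is. So \eqref{S} implies, for all states $\hat q_\ep$ of bounded energy,
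\begin{equation}\label{shear}
\tfrac12\mu T^2|\Omega|\le\liminf_{\ep\to0}\big(\cE_\ep(T,\hat q_\ep)+\cD_\ep(0,\hat z_\ep)\big).
\end{equation}

We contradict this by means of thin bands of finite shear. Let $N={\bf e}_1\otimes{\bf e}_2$ and let $U(g)$ be the stretch tensor of $I+gN$. Then $R(\log U(g))=\sqrt2\,{\rm arsinh}(g/2)<g/\sqrt2$ for $g>0$. Fix $g$ so small that $\Wh(U(g'))\le cg^2$ for $0\le g'\le g$. Then choose $\kappa_*>0$ with
$$c_g:=g^{-1}\big(\sqrt2\,{\rm arsinh}(g/2)+c\kappa_*g^2\big)<1/\sqrt2=\mu T .$$
Given $\delta>0$, let $b_\ep:\R\to\{0,1\}$ be $\ep$-periodic with mean $\ep\delta/g$. Let $\vartheta_\ep'=gb_\ep/\ep-\delta$ and $\vartheta_\ep(0)=0$, so that $|\vartheta_\ep|\le\delta\ep$. For $\zeta\in C_c^\infty(\Omega;[0,1])$ set
$$\hat u_\ep=w(T)+\zeta\,\vartheta_\ep(x_2){\bf e}_1,\qquad\hat P_\ep=U\big(\zeta gb_\ep(x_2)\big).$$
Then $\nabla\hat y_\ep=I+\zeta gb_\ep N+\ep(T-\delta\zeta)N+O(\ep^2)$. For small $\ep$ the bands $\{\zeta b_\ep\neq0\}$ have measure at most $\ep\delta|\Omega|/g$. On them $\hat F_\ep$ is within $O(\ep)$ of $\SO$, so their elastic energy vanishes in the limit. Off the bands $\hat P_\ep=I$. The right-hand side of \eqref{shear} is therefore at most
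$$\int_\Omega\tfrac12\mu(T-\delta\zeta)^2dx+\delta c_g|\Omega| .$$
Letting $\zeta\uparrow1$ we get $0\le\delta(c_g-\mu T)+\mu\delta^2/2$, which is false for small $\delta$.\qed

\section{Appendix}

\subsection{Rigidity with linear growth at infinity}
For $r>1$ an estimate of the following type is used in \cite{ADD}. The truncation argument behind it also covers $r=1$.

\begin{lemma}\label{rigid}
For $r\in[1,2]$ and $y\in W^{1,r}(\Omega;\R^d)$,
$$\int_\Omega g_r(|\nabla y-I|)\,dx\le c\int_\Omega g_r(\dist(\nabla y,\SO))\,dx+c\|y-\id\|^2_{L^1(\Gamma)} .$$
\end{lemma}

\begin{proof}
Let $J$ be the integral on the right. Lipschitz truncation \cite[Prop.~A.1]{FJM}, which is valid for $1\le r<\infty$, provides $\bar y$ with $\|\nabla\bar y\|_\infty\le c$ and
$$|\{\bar y\ne y\}|+\|\nabla\bar y-\nabla y\|_r^r\le c\int_{\{|\nabla y|>2\sqrt d\}}|\nabla y|^rdx\le cJ .$$
Hence $\int_\Omega\dist^2(\nabla\bar y,\SO)\le cJ$. The rigidity estimate \cite[Thm.~3.1]{FJM} gives $Q\in\SO$ with $\|\nabla\bar y-Q\|_2^2\le cJ$. By the Poincar\'e and trace inequalities, $\|y-Qx-b\|_{L^1(\Gamma)}\le c(J^{1/2}+J)$ for some $b\in\R^d$.

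We estimate $Q-I$ as in \cite{DNP}. The seminorm $A\mapsto\min_b\|Ax+b\|_{L^1(\Gamma)}$ vanishes only on matrices of rank at most one. The closed cone generated by $\SO-I$ consists of multiples of its elements and of antisymmetric matrices, so it contains no matrix of rank one. Thus $|Q-I|\le c(J^{1/2}+J+\|y-\id\|_{L^1(\Gamma)})$. As $|Q-I|$ is bounded, $|Q-I|^2\le cJ+c\|y-\id\|_{L^1(\Gamma)}^2$. Conclude with $g_r(|\nabla y-I|)\le c|\nabla\bar y-I|^2+c|\nabla y-\nabla\bar y|^r$.
\end{proof}

\subsection{Stress--strain duality}\label{sec:dual}
When $\partial\Omega$ and $\Sigma$ are of class $C^2$, the next inequality belongs to the duality theory of \cite{KT,DDM}. See \cite{FG,BL} for the role of the interface. We give a proof in the Lipschitz setting.

\begin{lemma}\label{duality}
Let $\rho\in C(\overline\Omega;\Ms)$ and $\sigma\in L^2(\Omega;\Ms)$ take values in $\K$, and let $\la\sigma-\rho,E\tilde v\ra=0$ for all $\tilde v\in C^\infty_\Gamma$. For $(v,a,p)\in\cA(0)$ let $m$ be the nonnegative measure $R(dp/d|p|)|p|-\rho{:}p$. Then
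$$\la\rho-\sigma,a\ra\le m(\Omega\cup\Gamma).$$
\end{lemma}

\begin{proof}
{\it Step 1: The pressure.} Write $\xi=\sigma-\rho=\pi I+\xi_D$, with $\xi_D$ trace-free and hence bounded. As $\nabla\pi=-{\rm div}\,\xi_D$, Ne\v cas' inequality and scaling give $\|\pi-\pi_C\|_{L^2(C)}\le c\|\xi_D\|_{L^2(C)}$ on every cube $C\subset\Omega$, where $\pi_C$ is the mean. So $\pi\in BMO(\Omega)$. On a Lipschitz domain such a function extends to $BMO(\R^d)$ \cite{Jones}. By the John--Nirenberg inequality, $\exp(b|\xi|)\in L^1(\Omega)$ for some $b>0$.

{\it Step 2: Away from the interface.} Let $\zeta\ge0$ be Lipschitz and vanish near $\Sigma$, and put $f=1_\Omega(\zeta a+v\odot\nabla\zeta)\in L^{d/(d-1)}$. We show that
\begin{equation}\label{loc}
-\la\xi,f\ra\le\int_{\Omega\cup\Gamma}\zeta\,dm .
\end{equation}
By a partition of unity we may assume that $\zeta$ is supported in a small ball $B$ whose closure misses $\GN$ or misses $\overline\Gamma$. Let $v_k=(1_\Omega\zeta v)*\phi_k$, where the mollifiers $\phi_k\ge0$ are supported in a cone adapted to the Lipschitz boundary. In the first case choose the cone so that $v_k\in C_c^\infty(\Omega)$. In the second choose the opposite cone, so that $x-{\rm supp}\,\phi_k\subset\Omega$ for $x\in B\cap\overline\Omega$. In both cases $v_k\in C^\infty_\Gamma$ for large $k$, and by \eqref{compat}
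$$Ev_k=f*\phi_k+p_k\ \text{ in }\Omega,\qquad p_k:=(\zeta1_{\Omega\cup\Gamma}\,p)*\phi_k .$$
Therefore $-\la\xi,f*\phi_k\ra=\la\xi,p_k\ra\le\int_\Omega(R(p_k)-\rho{:}p_k)\,dx$. The left-hand side tends to $-\la\xi,f\ra$ because $\xi\in L^d$. By Jensen's inequality, the uniform continuity of $\rho$, and $m\ge0$, the right-hand side is at most $\int_{\Omega\cup\Gamma}\zeta\,dm+o(1)$. This proves \eqref{loc}, and the lemma if $\Sigma=\emptyset$.

{\it Step 3: A Hardy inequality.} We claim that $\int_\Omega|v|/\dist(x,\Sigma)\,dx<\infty$. It suffices to treat one graph $\{x''=h(x')\}$, with $x''\in\R^2$. The distance to it is comparable with $|x''-h(x')|$. For $\psi\in C_c^\infty(\R^d;\R^d)$, polar coordinates in $x''$ give
$$\int_{\R^d}\frac{|\psi|\,dx}{|x''-h(x')|}=\int_{S^1}\int_{\R^{d-2}}\int_0^\infty|\psi(x',h(x')+s\omega)|\,ds\,dx'd\omega\le c\int_{\R^d}|E\psi|\,dx .$$
Indeed, for fixed $\omega$ the inner integrals run over part of a hypersurface that is a Lipschitz graph, with constant independent of $\omega$. The $L^1$ norm of $\psi$ on it is estimated by integrating $\partial_n(\psi\cdot n)=n\cdot E\psi\,n$ along $d$ independent transversal directions $n$. The claim follows by mollifying $1_\Omega v\in BD(\R^d)$ and using Fatou's lemma.

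{\it Step 4: Removing the cut-off.} Let $\zeta_k=\min\{1,(2^k\dist(\cdot,\Sigma)-1)^+\}$, and let $\delta_k$ be $2^k$ times the integral of $|v|$ over $\Omega\cap\{2^{-k}<\dist(\cdot,\Sigma)<2^{1-k}\}$. By Step 3, $\sum\delta_k<\infty$, so $k\delta_k\to0$ along a subsequence. By Step 1,
\begin{align*}
\int_\Omega|\xi||v||\nabla\zeta_k|\,dx&\le Mk\delta_k+2^k\|\xi1_{\{|\xi|>Mk\}}\|_d\|v\|_{d/(d-1)}\\
&\le Mk\delta_k+c\,2^k\exp(-bMk/(2d)).
\end{align*}
For $M$ large this tends to zero along the subsequence. Use $\zeta_k$ in \eqref{loc} and pass to the limit.
\end{proof}

We also use that $C^\infty_\Gamma$ is dense in $W^{1,s}_\Gamma$ for $s=1,2$. To see this, reduce to bounded fields by truncation. Then cut off near $\Sigma$, which has finite $(d{-}2)$-dimensional measure and hence zero $H^1$-capacity. Finally mollify as in Step 2.

\subsection{The linearized system}
The following properties are well known in the usual settings; see \cite{DDM} for $\eta=0$. We derive them from Lemma \ref{duality} to cover our geometry.

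\begin{lemma}\label{lin}\
\begin{itemize}
\item[(a)] A triple in $\cA(w(t))$ is stable if and only if \eqref{static} holds. A stable triple is determined by $t$ and $p$.
\item[(b)] A trajectory that is stable at all times and has finite dissipation satisfies $\cE_0(t)+\Diss_0(t)\ge\cE_0(0)+\int_0^t\cP_0\,ds$.
\item[(c)] Along a linearized solution, $e$, $p$, and $\Diss_0$ are continuous in time, and the restriction of $p$ to $\GN$ is constant. The initial datum determines $e$, and also $p$ and $u$ if $\eta>0$.
\item[(d)] Let $\eta=0$ and let a linearized solution have $e\in W^{1,1}(0,T;L^2)$. For a.e.\ $t$, every $\tau\in L^2(\Omega;\Ms)$ that satisfies \eqref{static} in place of $\sigma$ fulfills $\la\tau-\sigma,E\dot w-\dot e\ra\le0$.
\end{itemize}
\end{lemma}

\begin{proof}
Put $a=e-Ew$ and $X=(a,p)$. These pairs range over a linear space independent of $t$, namely the pairs coming from $\cA(0)$. We use the $L^2$ norm for $a$. For $p$ we use the $L^2$ norm if $\eta>0$ and the total variation if $\eta=0$. Set
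$$B(X,\tilde X)=\la\C a,\tilde a\ra+\eta\la\Hh p,\tilde p\ra,\qquad L(t)X=\la\rho-\C Ew,a\ra+\la\rho,p\ra .$$
Then $L$ is of class $W^{1,1}$ in time. Moreover $\cE_0=\frac12B(X,X)-LX+h$ and $\cP_0=-\dot LX+\dot h$, with $h$ depending on time only.

(a) Stability implies \eqref{static} by testing with $\delta(\tilde v,E\tilde v-\tilde p,\tilde p)$ as in Step 4 of Lemma \ref{mutual}. Conversely, \eqref{static} implies, for all $\tilde X$,
\begin{equation}\label{vi}
L(t)\tilde X-B(X,\tilde X)=\la\rho-\sigma,\tilde a\ra+\la\rho-\eta\Hh p,\tilde p\ra\le\cR(\tilde p)-\beta|\tilde p|(\GN).
\end{equation}
For $\eta>0$ the last term is absent, and \eqref{vi} holds because $\la\rho-\sigma,\tilde a+\tilde p\ra=0$ by density. For $\eta=0$ use Lemma \ref{duality} on $\Omega\cup\Gamma$ and \eqref{load0} on $\GN$. By convexity, \eqref{vi} gives stability. If $X$ and $X'$ are stable at times $t$ and $t'$, adding the two inequalities \eqref{vi} gives
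\begin{equation}\label{two}
B(X-X',X-X')\le(L(t)-L(t'))(X-X')+2c_5|p-p'|(\overline\Omega).
\end{equation}
With $t=t'$ and $p=p'$ this proves the uniqueness claim.

(b) Let $X_1,X_2$ be two such trajectories, with dissipations $\Delta_1,\Delta_2$ on $[0,t]$. By \eqref{two} they are bounded, and continuous outside a countable set. Given a partition of $[0,t]$, test \eqref{vi} for $X_2(t_i)$ with $X_1(t_i)-X_1(t_{i-1})$, and for $X_1(t_{i-1})$ with $X_2(t_i)-X_2(t_{i-1})$. In the sum, the terms containing $B$ telescope. Summing the other terms by parts and refining the partition, we get
\begin{equation}\label{cross}
\Delta_1+\Delta_2\ge I_1+I_2-\big[B(X_1,X_2)\big]_0^t+\beta\sum_{j=1,2}|p_j(t)-p_j(0)|(\GN),
\end{equation}
where $I_j=[LX_j]_0^t-\int_0^t\dot LX_j\,ds$. The choice $X_1=X_2$ proves (b).

(c) For solutions, the energy balance reads $\frac12[B(X_j,X_j)]_0^t+\Delta_j=I_j$. With \eqref{cross} this gives
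$$\tfrac12\big[B(X_1-X_2,X_1-X_2)\big]_0^t+\beta\sum_{j=1,2}|p_j(t)-p_j(0)|(\GN)\le0 ,$$
which proves uniqueness and the claim on $\GN$. For $s<t$ and $\tilde X=X(t)-X(s)$, the balance can be written as
\begin{multline}\label{incr}
\Diss_0(t)-\Diss_0(s)+\tfrac12B(\tilde X,\tilde X)\\
=L(s)\tilde X-B(X(s),\tilde X)+\int_s^t\dot L(t')\big(X(t)-X(t')\big)dt' .
\end{multline}
Since $\cR(\tilde p)\le\Diss_0(t)-\Diss_0(s)$, \eqref{vi} shows that $B(\tilde X,\tilde X)\to0$ as $t-s\to0$. If $\eta=0$, \eqref{incr} then gives $\cR(\tilde p)-\la\rho(s),\tilde p\ra\le o(1)$, so $|\tilde p|(\overline\Omega)\to0$ by \eqref{load0}. Thus $X$ is continuous in both cases, and so is $\Diss_0$ by \eqref{incr}.

(d) Let $s$ be a Lebesgue point of $\|\dot L\|$ at which $a$ is differentiable. As $X$ is continuous, the integral in \eqref{incr} is $o(t-s)$. The inequality in \eqref{vi} holds with $\tau$ in place of $\sigma$. Hence
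$$\la\rho(s)-\tau,\tilde a\ra+\la\rho(s),\tilde p\ra\le\cR(\tilde p)\le\la\rho(s)-\sigma(s),\tilde a\ra+\la\rho(s),\tilde p\ra+o(t-s).$$
Dividing by $t-s$ and letting $t\downarrow s$ gives $\la\sigma-\tau,\dot e-E\dot w\ra\le0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ADD} V.~Agostiniani, G.~Dal Maso, A.~DeSimone, Linear elasticity obtained from finite elasticity by $\Gamma$-convergence under weak coerciveness conditions, {\it Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 29 (2012), 715--735.

\bibitem{Bab} J.-F.~Babadjian, Traces of functions of bounded deformation, {\it Indiana Univ. Math. J.} 64 (2015), 1271--1290.

\bibitem{BL} J.-F.~Babadjian, R.~Llerena, Mixed boundary conditions as limits of dissipative boundary conditions in dynamic perfect plasticity, arXiv:2202.07400.

\bibitem{Ball} J.~M.~Ball, Some open problems in elasticity, in {\it Geometry, Mechanics, and Dynamics}, Springer, 2002, 3--59.

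\bibitem{CFM} S.~Conti, D.~Faraco, F.~Maggi, A new approach to counterexamples to $L^1$ estimates: Korn's inequality, geometric rigidity, and regularity for gradients of separately convex functions, {\it Arch. Ration. Mech. Anal.} 175 (2005), 287--300.

\bibitem{DDM} G.~Dal Maso, A.~DeSimone, M.~G.~Mora, Quasistatic evolution problems for linearly elastic--perfectly plastic materials, {\it Arch. Ration. Mech. Anal.} 180 (2006), 237--291.

\bibitem{DNP} G.~Dal Maso, M.~Negri, D.~Percivale, Linearized elasticity as $\Gamma$-limit of finite elasticity, {\it Set-Valued Anal.} 10 (2002), 165--183.

\bibitem{Dav} E.~Davoli, Quasistatic evolution models for thin plates arising as low energy $\Gamma$-limits of finite plasticity, {\it Math. Models Methods Appl. Sci.} 24 (2014); arXiv:1305.0477.

\bibitem{FG} G.~A.~Francfort, A.~Giacomini, Small-strain heterogeneous elastoplasticity revisited, {\it Comm. Pure Appl. Math.} 65 (2012), 1185--1241.

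\bibitem{FM} G.~A.~Francfort, A.~Mielke, Existence results for a class of rate-independent material models with nonconvex elastic energies, {\it J. Reine Angew. Math.} 595 (2006), 55--91.

\bibitem{FJM} G.~Friesecke, R.~D.~James, S.~M\"uller, A theorem on geometric rigidity and the derivation of nonlinear plate theory from three-dimensional elasticity, {\it Comm. Pure Appl. Math.} 55 (2002), 1461--1506.

\bibitem{GM} A.~Giacomini, A.~Musesti, Quasi-static evolutions in linear perfect plasticity as a variational limit of finite plasticity: a one-dimensional case, {\it Math. Models Methods Appl. Sci.} 23 (2013), 1275--1308.

\bibitem{GS} D.~Grandi, U.~Stefanelli, Finite plasticity in $P^\top P$. Part II: quasistatic evolution and linearization, {\it SIAM J. Math. Anal.} 49 (2017); see also arXiv:1509.08681.

\bibitem{Jones} P.~W.~Jones, Extension theorems for BMO, {\it Indiana Univ. Math. J.} 29 (1980), 41--66.

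\bibitem{KT} R.~Kohn, R.~Temam, Dual spaces of stresses and strains, with applications to Hencky plasticity, {\it Appl. Math. Optim.} 10 (1983), 1--35.

\bibitem{MRS} A.~Mielke, T.~Roub\'\i\v cek, U.~Stefanelli, $\Gamma$-limits and relaxations for rate-independent evolutionary problems, {\it Calc. Var. Partial Differential Equations} 31 (2008), 387--416.

\bibitem{MS} A.~Mielke, U.~Stefanelli, Linearized plasticity is the evolutionary $\Gamma$-limit of finite plasticity, {\it J. Eur. Math. Soc.} 15 (2013), 923--948.

\bibitem{SS} R.~Scala, U.~Stefanelli, Linearization for finite plasticity under dislocation-density tensor regularization, {\it Contin. Mech. Thermodyn.} 33 (2021), 179--208.

\bibitem{Tem} R.~Temam, {\it Mathematical Problems in Plasticity}, Gauthier-Villars, Paris, 1985.

\end{thebibliography}

\end{document}
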